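\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{Certified Computation of Morse-Smale Complexes\\ in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay, Vegter and Yap showed how to compute a topologically correct
Morse-Smale complex of a smooth function of two variables. We solve this problem in
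every dimension and on every closed manifold. Our algorithm reads a $C^2$ function
through interval arithmetic and halts if and only if the function is Morse-Smale. It
returns a labelled simplicial complex that an $\eps$-homeomorphism carries onto the
true complex. It can also respect a given union of boxes whose faces are transversal
to the cells. For $C^3$ functions the running time is $(\kappa/\eps)^{\mu^{O(1)}}$,
where $\mu$ is a local and $\kappa$ a global condition number. From dimension three
on, a running time exponential in a power of $\mu$ is unavoidable.
\end{abstract}

\paragraph*{Keywords}
Morse-Smale complex, certified computation, structural stability, semialgebraic sets.

%=====================================================================
\section{Introduction}

The gradient flow of a function sorts the points of its domain by the origin and the
destination of their orbits. The resulting decomposition, the Morse-Smale complex, is
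a standard tool in the analysis of scalar data. It is usually computed from a
discretization, whose complex may differ from that of the function itself.
Chattopadhyay, Vegter and Yap~\cite{CVY} gave a certified algorithm for Morse-Smale
functions on a planar domain. It traps every separatrix between two polygonal fences,
and so relies on the fact that curves separate the plane. They prove termination, but
give no bound on the running time.

\subsection{Problem statement}
Let $M\subset\R^N$ be a closed connected manifold of dimension $n\ge2$ with a
Riemannian metric. We assume that both are semialgebraic, of class $C^{10}$, and
defined over $\Q$. Every closed connected smooth manifold has such a
model~\cite{Nash}. For more general metrics see Remark~\ref{rem:metric}.

Let $\D\subset M$ be either empty or a finite union of axis-parallel dyadic $n$-boxes
in $\R^n=\R^n\times\{0\}$, where $M$ coincides with $\R^n$ near $\D$. Write
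$\partial_i\D$ for the union of the closed boundary facets of $\D$ perpendicular to the
coordinate vector $e_i$. For $x\in\partial\D$ put
\[
 F_x=\operatorname{span}\{e_i: i\le n,\ x\notin\partial_i\D\}.
\]
Near $x$, the set $\D$ is invariant under translations in $F_x$. Thus $F_x$ is the
tangent space of the face of $\D$ through $x$.

For a Morse function $h$, let $E^u_x$ and $E^s_x$ be the tangent spaces of the
unstable and stable manifolds of $\nabla h$ that pass through $x$. We call
$h\in C^2(M)$ \emph{admissible} if it is a Morse function and
\begin{equation}\label{eq:adm}
 E^u_x+E^s_x=T_xM\quad(x\in M),\qquad
 (E^u_x\cap E^s_x)+F_x=T_xM\quad(x\in\partial\D).
\end{equation}
For $\D=\emptyset$, admissible means Morse-Smale. For $n=2$, the second condition says
that $\partial\D$ contains no critical point, and that separatrices cross it
transversally and away from its corners.

An \emph{$\eps$-model} for $h$ is a finite simplicial complex $K$ in $\R^N$ with
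rational vertices, containing $\D$ as a subcomplex, whose open simplices are labelled
by pairs of critical points. We require a homeomorphism $\Phi:|K|\to M$ with
$|\Phi(x)-x|\le\eps$ and $\Phi(\D)=\D$ that maps the union of the open simplices
labelled $(p,q)$ onto $W^u(p)\cap W^s(q)$. All cells of the Morse-Smale complex
(MS-complex), their incidences and their intersections with $\D$ can be read off from
$K$. The problem is to compute an $\eps$-model.

\subsection{Our contribution}

\begin{thm}\label{thm:main}
There is an algorithm that takes a rational $\eps>0$ and convergent range functions
for $h\in C^2(M)$ and its first and second derivatives. It halts if and only if $h$
is admissible, and it then returns an $\eps$-model for $h$.
\end{thm}

In particular the algorithm verifies the Morse-Smale condition. One cannot ask it to
reject the remaining inputs as well. Morse-Smale functions are dense, so finitely many
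enclosures that hold with a margin never exclude them.

For the running time we scale $h$ so that $\|h\|_{C^2}\le1$. Given $\mu\ge2$, we call
$h$ \emph{$\mu$-Morse} if
\[
 \|h\|_{C^3}\le\mu\quad\text{and}\quad
 |\nabla h(x)|+s_{\min}(\operatorname{Hess}_xh)\ge1/\mu\quad\text{for all }x\in M,
\]
where $s_{\min}$ is the least singular value. This is a local condition. Global
transversality is measured by a number $\kappa(h)\ge2$, defined in
Section~\ref{sec:operator}. It bounds the pseudo-inverse of the linearized orbit
equation, and it is finite exactly when $h$ is admissible. Throughout, $C$ and $c$
denote large constants that depend only on $M$, its metric and $\D$. Their values may
change from one occurrence to the next.

\begin{thm}\label{thm:time}
Given $\mu$, an admissible $\mu$-Morse function $h$ and $\eps\le\frac12$, an
$\eps$-model for $h$ can be computed with $(\kappa(h)/\eps)^{\mu^c}$ bit operations.
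No bound on $\kappa(h)$ has to be supplied.
\end{thm}

For bounded $\mu$ this is polynomial in $\kappa$ and $1/\eps$. The dependence on $\mu$
is optimal up to the value of $c$:

\begin{thm}\label{thm:lower}
Let $M$ be the flat torus $(\R/2\pi\Z)^n$ with $n\ge3$. For every large $m$ there is
a $Cm^6$-Morse function $h$ on $M$ with $\kappa(h)\le Cm$ whose MS-complex has at
least $2^m$ cells.
\end{thm}

Functions on Euclidean domains are covered by the next statement.

\begin{cor}\label{cor:euclid}
\emph{(a)} Let $h$ be $C^2$ near a closed ball $B\subset\R^n$ that contains $\D$ in its
interior, and let $\nabla h$ point outward along $\partial B$. Give all orbits that
leave $B$ the destination $\infty$. Then Theorem~\ref{thm:main} holds for $h$, the
output being the part of the model that triangulates $\D$.

\emph{(b)} Let $n=2$ and let $h$ be $C^2$ near $\D$, with only non-degenerate critical
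points in $\D$ and none on $\partial\D$. Suppose that each separatrix, followed from
its saddle in $\D$, either tends to an extremum without meeting $\partial\D$, or first
meets $\partial\D$ transversally and not at a corner. Then one can compute a polygonal
graph that an $\eps$-homeomorphism of $\D$ carries onto the graph formed by these arcs.
\end{cor}

Part (b) recovers the result of~\cite{CVY}. The authors of that paper also ask for
the components of separatrices inside a box that are not attached to their saddle.
Part (a) computes these, in every dimension, when $h$ is known on such a ball.

\subsection{Overview}
Section~\ref{sec:prelim} fixes the background. Section~\ref{sec:certificate} turns
admissibility into an inequality on finite pieces of orbits, which can be checked
numerically. Section~\ref{sec:deform} derives from this inequality an explicit
$C^1$-neighbourhood of $\nabla h$ in which the complex changes only by a small
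homeomorphism. Section~\ref{sec:model} constructs, in any such neighbourhood, a vector
field with semialgebraic stable and unstable manifolds. Section~\ref{sec:algorithm}
triangulates these sets and assembles the algorithm. Section~\ref{sec:lower} contains
the examples for Theorem~\ref{thm:lower}. The appendix states the standard results
that we quote.

\subsection{Related Work}
The closest work is~\cite{CVY}. The algorithms of~\cite{EHZ,EHNP} treat piecewise
linear functions in dimensions two and three. Gra\c{c}a and Zhong~\cite{GZ} compute
the basins of structurally stable planar systems as open sets, and show that basins
need not be computable in general. Global stable manifolds can always be approximated
from inside~\cite{GZB}, but this does not determine their topology. Validated numerics
certifies individual connecting orbits and heteroclinic sets in higher
dimensions~\cite{BS,CM}. We know of no earlier certified algorithm for the whole
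complex when $n\ge3$.

Several of our tools are effective forms of classical ones. The qualitative stability
theorem is due to Palis and Smale~\cite{PS}, Robbin~\cite{Robbin} and
Robinson~\cite{Robinson}. We use Robbin's distance between orbits and Robinson's idea
of smoothing the linear data. What we need in addition is an explicit radius and a
homeomorphism that preserves $\D$. Expressing transversality by the absence of bounded
covector orbits goes back to Ma\~n\'e~\cite{Mane}. Least-squares solutions of the
linearized equation are used in numerical shadowing~\cite{WHB}.
Lemma~\ref{lem:band} combines the IMS localization of spectral theory with the decay
of inverses of band matrices~\cite{DMS}. Morse flows with tame invariant manifolds
were studied by Nicolaescu~\cite{Nic}. Lemma~\ref{lem:straighten} adapts the usual
proof of the semialgebraic triangulation theorem~\cite{BPR,BCR}, and the examples rest
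on Smale's horseshoe.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Mathematical Background}
For a zero $p$ of a vector field, $W^s(p)$ and $W^u(p)$ are the sets of points whose
orbits tend to $p$ in forward and in backward time. The \emph{cells} are the
components of the sets $W^u(p)\cap W^s(q)$. We call a vector field \emph{convergent}
if every orbit tends to a zero in both time directions. This holds if there are
finitely many zeros and some function increases strictly along all other orbits.

Fix a compact tubular neighbourhood $U$ of $M$ with nearest point projection $\pr$.
Functions, maps and vector fields on $M$ are extended to $U$ by composing with $\pr$,
and their derivatives and $C^k$-norms are taken on $U$. The vector fields whose
complexes we compare all have $C^1$-norm at most $C$.

\begin{lem}\label{lem:morse}
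Let $h$ be $\mu$-Morse, with critical set $Z$. Then distinct points of $Z$ are at least
$\mu^{-c}$ apart, $|Z|\le\mu^c$, and $|\nabla h(x)|\ge\mu^{-c}\dist(x,Z)$.
\end{lem}

\begin{proof}
Suppose $|\nabla h(x)|\le1/(C\mu^3)$. In a chart, the derivative of $\nabla h$ is
$C\mu$-Lipschitz, and its inverse at $x$ has norm at most $C\mu$. By the
Newton-Kantorovich theorem there is a zero within $C\mu|\nabla h(x)|$ of $x$, and it is
the only zero within $1/(C\mu^2)$. At all other points the last inequality is trivial.
The bound on $|Z|$ follows by comparing volumes.
\end{proof}

\subsection{Computational Model}
In Theorem~\ref{thm:main} we use the model of~\cite{CVY}. A convergent range function
encloses the values of a function on a dyadic box, and the width of the enclosure
tends to zero with the size of the box. By subdivision we obtain $h$, $Dh$ and $D^2h$
uniformly to any precision, and a modulus of continuity for $D^2h$. By enumeration we
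then obtain rational polynomials with certified, arbitrarily small $C^2$-distance from
$h$ on $M$.

In Theorem~\ref{thm:time} an oracle returns $h(x)$, at a dyadic point $x$, to a
requested precision, at a cost polynomial in the length of the request. Derivatives of
order at most two are obtained from difference quotients. Polynomials are stored
densely.

The constants $C$ and $c$ come from bounds on semialgebraic maps attached to $M$ and
$\D$, so they are computable from the defining formulas. Hence in
Theorem~\ref{thm:main} these formulas may be part of the input.

%=====================================================================
\section{Certifying the Morse-Smale condition}\label{sec:certificate}

\subsection{Bidiagonal operators}
For a sequence $\xi=(\xi_k)_{k\in\Z}$ of vectors, $\|\xi\|$ is its $\ell^2$-norm,
$\|\xi\|_J$ the $\ell^2$-norm of its restriction to $J\subset\Z$, and
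$\|\xi\|_\infty=\sup|\xi_k|$. A \emph{bidiagonal operator} and its adjoint have the form
\[
 (L\xi)_k=B_k\xi_k-A_{k-1}\xi_{k-1},\qquad
 (L^*\psi)_k=B_k^T\psi_k-A_k^T\psi_{k+1},
\]
with matrices $|B_k|\le1$ and $|A_k|\le b-1$. Put
$\sigma(L)=\inf\|L^*\psi\|/\|\psi\|$. This number is $1$-Lipschitz in $L$, and its
reciprocal is the least norm of a right inverse of $L$ on $\ell^2$. Let $\sigma_m(L)$
be the same infimum over sequences supported on $2m$ consecutive indices.

\begin{lem}\label{lem:band}
\emph{(a)} $\sigma(L)\le\sigma_m(L)\le\sigma(L)+2b/m$.

\emph{(b)} Let $\sigma(L)\ge s>0$ and $E=I-b^{-2}LL^*$. Then the series
$(LL^*)^{-1}=b^{-2}\sum_{i\ge0}E^i$ converges in the operator norm of $\ell^\infty$, at
a rate depending only on $s$ and $b$, and $\|(LL^*)^{-1}\|_\infty\le Cbs^{-3}$.

\emph{(c)} Under the same assumption, for all $\psi$, $j$ and $S\ge1$,
\[
 |\psi_j|\le e^{-Ss^2/b^2}\|\psi\|_{[j-S,\,j+S]}+bs^{-2}\|L^*\psi\|_{[j-S,\,j+S-1]}.
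\]
\end{lem}

\begin{proof}
(a) Let $\theta^j_k=\max(0,1-|k-j|/m)$. Then
\[
 (L^*(\theta^j\psi))_k=\theta^j_k(L^*\psi)_k+(\theta^j_k-\theta^j_{k+1})A_k^T\psi_{k+1}.
\]
The sum $\Theta=\sum_j(\theta^j_k)^2$ is independent of $k$ and at least $2m/3$, and
$\sum_j(\theta^j_k-\theta^j_{k+1})^2=2/m$. Taking the $\ell^2$-norm over $j$ and $k$
gives $\sigma_m\sqrt\Theta\,\|\psi\|\le\sqrt\Theta\,\|L^*\psi\|+b\sqrt{2/m}\,\|\psi\|$.

(b) We have $\|E\|\le q:=1-s^2/b^2$. The entry $(E^i\psi)_j$ depends only on the
$\psi_k$ with $|k-j|\le i$, so $\|E^i\|_\infty\le\sqrt{2i+1}\,q^i$. These numbers have
sum at most $C(1-q)^{-3/2}$.

(c) Take the $j$-th entry of $\psi=E^S\psi+b^{-2}\sum_{i<S}E^iL(L^*\psi)$. Only the
stated entries of $\psi$ and $L^*\psi$ contribute.
\end{proof}

\subsection{The condition number}\label{sec:operator}
Let $X$ be a $C^1$ vector field on $M$ with time-one map $f$, and let
$A(x)=D(f\circ\pr)(x)$. This $N\times N$ matrix vanishes on the normal space and maps
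$T_xM$ isomorphically onto $T_{f(x)}M$. For $x\in M$ write $x_k=f^k(x)$ and
\[
 (L_x\xi)_k=\xi_k-A(x_{k-1})\xi_{k-1}.
\]
To account for $\D$, let $\Omega(x)$ be the diagonal matrix with $i$-th entry
$\min(1,\dist(x,\partial_i\D))$. The entry is $1$ if $i>n$ or $\D=\emptyset$. The map
$\Omega$ is $1$-Lipschitz, and $\Omega(x)$ is invertible off $\partial\D$. On
$\partial\D$ its kernel is the orthogonal complement of $F_x$ in $T_xM$. Let $\Omega_x$
be the operator that multiplies $\xi_0$ by $\Omega(x)$ and fixes the other entries.
Define
\[
 \cL_x=L_x\Omega_x,\qquad \sigma(X)=\inf_{x\in M}\sigma(\cL_x),\qquad
 \kappa(h)=\max\bigl(2,\,1/\sigma(\nabla h)\bigr).
\]
These operators are bidiagonal with $b\le C$.

We note two properties. First, \emph{$\sigma(X)$ is continuous in the $C^1$-topology}.
Indeed, a window of indices far from $0$ can be moved next to $0$ by changing $x$. So
$\inf_x\sigma_m(\cL_x)$ involves only $O(m)$ iterates of $f$ and is continuous in $X$,
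and Lemma~\ref{lem:band}(a) gives uniform convergence. Second, testing with sequences
that are constant on a long interval shows that
\begin{equation}\label{eq:fixed}
 s_{\min}(I-A(p))\ge\sigma(X)\qquad\text{at every zero $p$ of $X$.}
\end{equation}

\begin{prop}\label{prop:criterion}
A function $h\in C^2(M)$ is admissible if and only if $\sigma(\nabla h)>0$.
\end{prop}

\begin{proof}
At a degenerate critical point $A(p)$ has eigenvalue $1$, so $\sigma=0$
by~\eqref{eq:fixed}. Assume from now on that $h$ is a Morse function.

Consider a solution of $\cL_x^*\psi=0$, and put $\alpha=\psi_0$ and
$\beta=A(x)^T\psi_1$. The equations say that $\psi_k=A(x_k)^T\psi_{k+1}$ for $k\ne0$,
and that $\alpha-\beta\in\ker\Omega(x)$. So all $\psi_k$ are tangent to $M$, and they
are determined by
\[
 \langle\psi_k,Df^k(x)v\rangle=\langle\alpha,v\rangle\quad(k\le0),\qquad
 \langle\psi_k,Df^k(x)v\rangle=\langle\beta,v\rangle\quad(k\ge1)
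\]
for $v\in T_xM$. By the dichotomy statement in the appendix, $\psi$ is bounded if and
only if $\alpha\perp E^u_x$ and $\beta\perp E^s_x$, and it then decays exponentially.
Such a pair with $\alpha=\beta\neq0$ exists if and only if the first condition
in~\eqref{eq:adm} fails at $x$. Since
$(E^u_x)^\perp+(E^s_x)^\perp=(E^u_x\cap E^s_x)^\perp$, such a pair with
$\alpha\ne\beta$ exists if and only if the second condition fails at $x$. In
particular, $\sigma=0$ if $h$ is not admissible.

Conversely, let $\sigma=0$. By Lemma~\ref{lem:band}(a) there are points $x^{(m)}$ and
sequences $\psi^{(m)}$, supported on $2m$ indices, with
\[
 \|\psi^{(m)}\|_\infty=|\psi^{(m)}_{j_m}|=1,\qquad
 \|\cL_{x^{(m)}}^*\psi^{(m)}\|\le(3b/m)\sqrt{2m}\to0 .
\]
If $j_m$ is bounded along a subsequence, an entrywise limit is a bounded nonzero
solution of $\cL_x^*\psi=0$ for some $x$. Otherwise we first shift the indices by
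$j_m$. The limit then solves $L_x^*\psi=0$, and hence $\cL_x^*\psi=0$. In both cases
$h$ is not admissible.
\end{proof}

\subsection{A finite test}
For an integer $T\ge1$ write $J=[j-T,j+T]$ and $J'=[j-T,j+T-1]$.

\medskip\noindent
\textbf{Condition $P(T,\theta)$.} For all $x\in M$, $j\in\Z$ and all sequences $\psi$,
\[
 |\psi_j|^2\le\frac{\theta}{2T+1}\,\|\psi\|_J^2+2^T\,\|\cL_x^*\psi\|_{J'}^2 .
\]

\noindent
By shifting, it suffices to consider $|j|\le T+1$. For $\theta=\frac12$, take the least
eigenvalue of the right side minus the left side, as a quadratic form in $\psi|_J$, and
minimize over $x$ and $j$. The result is at least $1/(8T+4)$ if $P(T,\frac14)$ holds,
and it is negative if $P(T,\frac12)$ fails. It can be computed to any precision by
integrating the flow and its variational equation from a grid of points. So there is a
procedure \textsc{Test}$(T)$ that always halts, accepts if $P(T,\frac14)$ holds, and
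accepts only if $P(T,\frac12)$ holds. For a $\mu$-Morse function the form is
$\mu e^{CT}$-Lipschitz in $x$, and with Euler's method the procedure takes time
$(\mu2^T)^c$.

\begin{lem}\label{lem:test}
\emph{(a)} Condition $P(T,\frac12)$ implies $\sigma(\nabla h)\ge4^{-T}$.

\emph{(b)} If $h$ is admissible, then $P(T,\frac14)$ holds for all large $T$. If $h$ is
also $\mu$-Morse, it holds for all $T\ge\mu^c\log_2\kappa(h)$.
\end{lem}

\begin{proof}
(a) Summing over $j$ gives
$\|\psi\|^2\le\frac12\|\psi\|^2+2T\,2^T\|\cL_x^*\psi\|^2$, and $4T\,2^T\le16^T$.

(b) The first claim follows from Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:band}(c) with $S=T$.

For the second, surround the critical points by balls of a small radius $\mu^{-c}$.
Since $h(f(y))-h(y)\ge|\nabla h(y)|^2/C$, Lemma~\ref{lem:morse} shows that at most
$\mu^c$ of the points $x_k$ lie outside the balls. Consecutive points cannot lie in
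different balls. Hence, for $T\ge\mu^c$, each half of $J$ contains a stretch of $2S+1$
consecutive nonzero indices, with $S\ge T\mu^{-c}$, on which $x_k$ stays in the ball
around one critical point $p$.

The matrix $A(p)$ is diagonalized by a basis of condition number at most $C$, and its
eigenvalues are at least $1/(C\mu)$ away from the unit circle. So the operator with
constant coefficient $A(p)$ has $\sigma\ge1/(C\mu)$. As $A$ is $C\mu$-Lipschitz, such a
bound persists when $A(p)$ is replaced by $A(x_k)$ on the stretch. Let $k_-<j<k_+$ be
the midpoints of the two stretches. Lemma~\ref{lem:band}(c) gives
\[
 |\psi_{k_\pm}|\le e^{-T\mu^{-c}}\|\psi\|_J+C\mu^2\|\cL_x^*\psi\|_{J'} .
\]
Now apply the definition of $\kappa$ to the truncation of $\psi$ to $[k_-,k_+]$:
\[
 |\psi_j|\le\kappa\bigl(\|\cL_x^*\psi\|_{J'}+b|\psi_{k_-}|+b|\psi_{k_+}|\bigr)
 \le C\kappa\bigl(e^{-T\mu^{-c}}\|\psi\|_J+\mu^2\|\cL_x^*\psi\|_{J'}\bigr).
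\]
This implies $P(T,\frac14)$ once $T/\log_2\kappa$ exceeds a suitable power of $\mu$.
\end{proof}

%=====================================================================
\section{Controlling the deformation of the complex}\label{sec:deform}

Let $X$ and $Y$ be $C^1$ vector fields, and put $\delta_i=\|X-Y\|_{C^i}$ for $i=0,1$.
Let $f_t$ be the time-one map of $X_t=(1-t)X+tY$, and $A_t$ its derivative as above.
The map $(x,t)\mapsto f_t(x)$ is $C^1$, and $|\partial_tf_t|\le C\delta_0$. We move
each orbit with a velocity that is an approximate least-squares solution of the
linearized orbit equation.

\begin{lem}\label{lem:isotopy}
Suppose $\sigma(X_t)\ge s>0$ for $0\le t\le t_1$. Then there is an isotopy $H_t$ of $M$,
$0\le t\le t_1$, with $H_0=\mathrm{id}$, $H_t(\D)=\D$ and
\[
 |f_t^k(H_t(x))-f_0^k(x)|\le Cs^{-3}\delta_0\qquad(x\in M,\ k\in\Z).
\]
\end{lem}

\begin{proof}
\emph{The velocity field.} For $z=(x,t)$ put $x_k=f_t^k(x)$, and let $L_z$ be the
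operator $L_x$ of the field $X_t$. Choose a matrix function $\wt A(x,t)$, Lipschitz in
$(x,t)$, with $|\wt A(x,t)-A_t(x)|\le\eta\le s/2$. Let $\wt L_z$ be the operator formed
with $\wt A$ along the same orbit, and put
\[
 \wt\cL_z=\wt L_z\Omega_x,\qquad
 R_z=\Omega_x\wt\cL_z^*(\wt\cL_z\wt\cL_z^*)^{-1}.
\]
Then $\wt L_zR_z=I$. Lemma~\ref{lem:band}(b) gives
$\|R_z\|_\infty\le\Lambda=Cs^{-3}$, independently of $\eta$. Fix $\eta$ with
$\eta\Lambda\le\frac14$, so that $\|L_zR_z-I\|_\infty\le\frac14$. Define
\[
 g(z)_k=(\partial_tf_t)(x_{k-1}),\qquad \xi(z)=R_z(L_zR_z)^{-1}g(z).
\]
Then $L_z\xi(z)=g(z)$ and $\|\xi(z)\|_\infty\le Cs^{-3}\delta_0$. Both inverses are given
by uniformly convergent series, so $R_z(L_zR_z)^{-1}$ is a uniform limit of band
operators whose entries are continuous in $z$. Hence each $\xi_k(z)$ is continuous in
$z$. The equation $L_z\xi=g$ shows that $\xi_k(z)\in T_{x_k}M$. Moreover, $\xi_0(z)$ lies
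in the range of $\Omega(x)$.

By Peano's theorem, the equation $\dot\gamma=\xi_0(\gamma,t)$ on $M$ has a solution on
$[0,t_1]$ through every $(x,t)$. For a solution put $z(t)=(\gamma(t),t)$ and
$\gamma_k(t)=f_t^k(\gamma(t))$. The tangent sequences $(\dot\gamma_k)$ and $\xi(z(t))$
satisfy the same invertible recursion and agree at $k=0$. Therefore
\begin{equation}\label{eq:velocity}
 \dot\gamma_k(t)=\xi_k(z(t))\qquad\text{for all }k\in\Z .
\end{equation}

\emph{Uniqueness.} Let $\Pi_z=I-R_z\wt L_z$. Then $\Pi_zR_z=0$, so $\Pi_z\xi(z)=0$. In
the operator norm of $\ell^\infty$, the operators $\wt L_z$, $\wt L_z^*$ and $\Omega_x$,
and hence $\Pi_z$, are Lipschitz for the distance
\[
 d(z,z')=|t-t'|+\sup_k|x_k-x'_k| .
\]
In this paragraph, implied constants may depend on all the data.

Let $\gamma$ and $\bar\gamma$ be solutions that agree at $t_0$, and put
$\Delta_k=\gamma_k-\bar\gamma_k$. By~\eqref{eq:velocity}, $z(t)$ and $\bar z(t)$ are
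Lipschitz for $d$, so $\|\Delta\|_\infty$ is small near $t_0$. Since
$\Delta_k=f_t(\gamma_{k-1})-f_t(\bar\gamma_{k-1})$ and $A_t$ is uniformly continuous,
$\|L_z\Delta\|_\infty\le\eta\|\Delta\|_\infty$ there. Thus
$\|R_z\wt L_z\Delta\|_\infty\le2\eta\Lambda\|\Delta\|_\infty\le\frac12\|\Delta\|_\infty$,
and $u(t)=\Pi_{z(t)}\Delta(t)$ satisfies $\|\Delta\|_\infty\le2\|u\|_\infty$. The rows of
$\Pi_z$ are absolutely summable, so, with entrywise integration,
\[
 u(t+\tau)-u(t)=(\Pi_{z(t+\tau)}-\Pi_{z(t)})\Delta(t+\tau)
 +\int_t^{t+\tau}\Pi_{z(t)}\bigl[\xi(z(t'))-\xi(\bar z(t'))\bigr]\,dt'.
\]
For every $z'$ we have $\Pi_z\xi(z')=(\Pi_z-\Pi_{z'})\xi(z')=O(d(z,z'))$. Hence
\[
 \|u(t+\tau)-u(t)\|_\infty=O\bigl(|\tau|\,\|u(t)\|_\infty+\tau^2\bigr).
\]
Gronwall's inequality gives $u=0$, and so $\gamma=\bar\gamma$, near $t_0$.

\emph{Conclusion.} A continuous vector field with unique solutions generates an isotopy
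$H_t$. The estimate follows from~\eqref{eq:velocity}. If $x\in\partial\D$, then near $x$
the affine space $x+F_x$ lies in $\partial\D$, and $\xi_0$ is tangent to it. By Peano's
theorem in this space and uniqueness, the set of times at which a solution lies in
$\partial\D$ is open. It is also closed. So $\partial\D$ is invariant, and hence so is
$\D$.
\end{proof}

\begin{prop}\label{prop:stable}
There is a constant $C_1$ with the following property. Let $\sigma(X)\ge s$ with
$0<s\le1$, let $\omega$ be a nondecreasing modulus of continuity of $DX$, and suppose
that
\begin{equation}\label{eq:radius}
 C_1\bigl(\delta_1+\rho+\omega(C_1\rho)\bigr)\le s,\qquad\text{where }
 \rho=C_1s^{-3}\delta_0 .
\end{equation}
Then $\sigma(Y)\ge s/2$. If $X$ and $Y$ are convergent, there are a bijection
$p\mapsto p'$ between their zeros and a homeomorphism $H$ of $M$ such that
\[
 |H(x)-x|\le\rho,\quad H(\D)=\D,\quad H(W^s_X(p))=W^s_Y(p'),\quad
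 H(W^u_X(p))=W^u_Y(p').
\]
\end{prop}

\begin{proof}
Gronwall's inequality for the variational equation shows, for large $C_1$, that
\begin{equation}\label{eq:Aclose}
 |A_t(y)-A_0(x)|\le C\bigl(\delta_1+\rho+\omega(C\rho)\bigr)\le s/8
 \qquad(x,y\in U,\ |x-y|\le2\rho).
\end{equation}
Let $[0,t_1]\subset[0,1]$ be the largest interval on which $\sigma(X_t)\ge s/2$. By
Lemma~\ref{lem:isotopy}, every $f_{t_1}$-orbit stays within $\rho$ of an $f_0$-orbit.
By~\eqref{eq:Aclose} and the Lipschitz bound on $\Omega$, the operators $\cL$ of these
two orbits differ by at most $s/4$. So $\sigma(X_{t_1})\ge3s/4$, and continuity of
$\sigma$ forces $t_1=1$.

Put $H=H_1$ and let $p$ be a zero of $X$. If $y$ and $y'$ are fixed points of $f_t$
within $2\rho$ of $p$, then $|(I-A_0(p))(y-y')|\le\frac s8|y-y'|$
by~\eqref{eq:Aclose}, so $y=y'$ by~\eqref{eq:fixed}. Thus the closed $\rho$-balls around
the zeros of $X$ are disjoint, and each contains at most one zero of $Y$. If
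$x\in W^s_X(p)$, the $Y$-orbit of $H(x)$ converges to a zero in the ball around $p$.
Call this zero $p'$. The same holds in backward time. The stable manifolds partition
$M$, as do the unstable manifolds, and $H$ is bijective. The claim follows.
\end{proof}

%=====================================================================
\section{A semialgebraic model of the gradient flow}\label{sec:model}

\begin{prop}\label{prop:model}
Let $h$ be $\mu$-Morse and $0<\delta\le\frac12$. There is a convergent $C^1$ vector
field $Y$ with $\|Y-\nabla h\|_{C^1}\le\delta$ whose stable and unstable manifolds are
semialgebraic. Quantifier-free formulas over $\Z$ for all of them can be computed in
time $\delta^{-\mu^c}$.
\end{prop}

The proof occupies this section. We make the orbits semialgebraic first near the
critical points, then near the critical levels, and finally between those levels.

\paragraph{Conventions}
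A number is \emph{controlled} if it is at most $\delta^{-\mu^c}$. A controlled
precision is the reciprocal of such a number. A map is \emph{manageable} if its
derivatives of the orders that we use are controlled, and it can be evaluated to any
controlled precision in controlled time. This is required within some controlled
precision of the set on which the map is used.

Manageable maps are closed under composition, differentiation, and taking implicit
functions with controlled inverse Jacobian. If a manageable vector field has $C^1$-norm
at most $C$, its flow for times $|t|\le\mu^c\log(1/\delta)$ is manageable. Indeed, the
derivatives of the flow and the error constant of Euler's method are bounded by
$e^{C|t|}$ times a polynomial in the higher norms of the field. Finally, a manageable map
can be approximated in $C^2$, to any controlled precision and in controlled time, by a
rational polynomial: multiply it by a cutoff and take a Bernstein polynomial. We nest a
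bounded number of these operations, and class $C^{10}$ leaves enough derivatives. The
word \emph{close} refers to a controlled precision, chosen after the maps already
constructed.

A set or map is \emph{definable} if a quantifier-free formula over $\Z$ for it can be
computed in controlled time. By quantifier elimination, first-order constructions with a
bounded number of variables preserve definability. All cutoffs are built from piecewise
polynomial $C^{10}$ functions.

\subsection{Near the critical points}
Let $r$ be a power of $2$ of order $\delta\mu^{-c}$, with an exponent large enough for
the estimates below. Replace $h$ by a Bernstein approximation at $C^2$-distance at most
$r$. This polynomial is $C\mu$-Morse. Let $X$ be its gradient and $Z$ its critical set.

For $p\in Z$ compute, as real algebraic data, an orthonormal basis $(b_i)$ of $T_pM$ of
eigenvectors of the Hessian, with eigenvalues $\lambda_i$. Use the chart
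$u\mapsto\pr(p+\sum u_ib_i)$, and write $B_p(\varrho)=\{|u|\le\varrho\}$. The balls
$B_p(2r)$ are disjoint. Round $\lambda_i$ to $\lambda_i'\in r\Z$ and $h(p)$ to
$v_p\in r^3\Z$. With a cutoff $\beta(u/r)$ equal to $1$ on $B_p(r)$ and supported in
$B_p(2r)$, put
\[
 h_0=(1-\beta)h+\beta\Bigl(v_p+\tfrac12\sum\lambda_i'u_i^2\Bigr),\qquad
 X_0=(1-\beta)X+\beta\sum\lambda_i'u_i\frac{\partial}{\partial u_i}.
\]
Both are manageable, and $h_0$ is definable. By Taylor's formula,
$\|X_0-X\|_{C^1}+\|h_0-h\|_{C^2}\le C\mu r$. In particular $|X_0-X|$ and $|dh_0-dh|$ are
at most $C\mu r\dist(\cdot,Z)$. By Lemma~\ref{lem:morse}, the function $a_0=dh_0(X_0)$
is therefore at least $\frac12|X|^2$.

Let $v_1<\dots<v_m$ be the distinct numbers $v_p$. They are the critical values of $h_0$,
they are at least $r^3$ apart, and $m\le\mu^c$. Since
$|h_0(x)-v_p|\le C|x-p|^2$, we obtain
\begin{equation}\label{eq:loj}
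 a_0\ge\mu^{-c}\dist(\cdot,Z)^2,\qquad
 a_0\ge\mu^{-c}\min_i|h_0-v_i|,\qquad
 \frac{|X_0|}{a_0}\le\frac{\mu^c}{\dist(\cdot,Z)} .
\end{equation}
In $B_p(r)$ the orbits of $X_0$ are the curves $\tau\mapsto(\tau^{\lambda_i'/r}u_i)_i$,
$\tau>0$. The exponents are integers of size at most $C/r$, so these curves form a
definable family. Each meets the ball in a connected set, because $|u|^2$ is convex in
$\log\tau$.

\subsection{Near the critical levels}
Put $\eta=r^4$, $V(s)=h_0^{-1}(s)$ and $S_i(k)=\{|h_0-v_i|\le k\eta\}$. Let
$\Theta_0(x,s)$ be the point of $V(s)$ on the $X_0$-orbit of $x$, when there is one. A
\emph{segment} is the intersection of an $X_0$-orbit with a slab $S_i(5)$.
By~\eqref{eq:loj}, a segment with a point outside all the balls $B_p(r/5)$ has length at
most $\mu^c\eta/r\le r^2$, and it crosses the whole slab in time at most $1$. So
$\Theta_0$ is manageable on these segments.

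Let $P_i(x,s)$ be a polynomial $C^2$-close to $\Theta_0(x,s)$ for $|s-v_i|\le4\eta$ and
$x\in V(v_i)$ outside the balls $B_p(r/5)$. Take a cutoff $\theta$ that is supported in
$\bigcup S_i(4)\setminus\bigcup B_p(r/4)$ and equals $1$ on
$\bigcup S_i(3)\setminus\bigcup B_p(r/2)$. Define $F(y)=y$ where $\theta(y)=0$, and
otherwise, for $y\in S_i(4)$,
\[
 F(y)=\pr\Bigl(y+\theta(y)\bigl[P_i(\Theta_0(y,v_i),h_0(y))-y\bigr]\Bigr).
\]
With $\Theta_0$ in place of $P_i$ the bracket would vanish. So $F$ is $C^2$-close to the
identity, and is a diffeomorphism. The field $X_1=F_*X_0$ is manageable and $C^1$-close
to $X_0$, and it equals $X_0$ on the balls $B_p(r/4)$. By~\eqref{eq:loj} we may assume
$a_1:=dh_0(X_1)\ge a_0/2$.

\begin{lem}\label{lem:slab}
The set of pairs of points of $S_i(2)$ that lie on the same $X_1$-orbit is definable.
\end{lem}

\begin{proof}
These are the pairs in $S_i(2)$ of the form $(F(y),F(y'))$, with $y,y'\in S_i(3)$ on the
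same segment. We cover the segments by two families.

A segment that meets some $B_p(3r/4)$ is contained in $B_p(r)$, by the length bound.
Such segments form a definable family. The map $F$ is definable on their union, because
$\Theta_0(y,v_i)$ lies on the segment through $y$.

Every other segment passes through a point $x\in V(v_i)$ outside the balls $B_p(3r/4)$.
For every such $x$, the segment through $x$ avoids the balls $B_p(r/2)$. Hence
$F(\Theta_0(x,s))=\pr(P_i(x,s))$ for $|s-v_i|\le3\eta$, and this map is definable.
\end{proof}

\subsection{Between the critical levels}
Let $I_i=[v_i+\eta,v_{i+1}-\eta]$, and define $\Theta_1$ for $X_1$ as $\Theta_0$ was
defined for $X_0$. By the second inequality in~\eqref{eq:loj}, an $X_1$-orbit passes
from level $v_i+\eta/2$ to level $v_{i+1}-\eta/2$ in time at most $\mu^c\log(1/\eta)$.
So $\Theta_1$ is manageable over $I_i$. It restricts to a diffeomorphism
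\[
 \Psi:V(v_i+\eta)\times I_i\to h_0^{-1}(I_i),
\]
whose inverse $y\mapsto(\Theta_1(y,v_i+\eta),h_0(y))$ is also manageable.

Approximate $\Psi(x,s)$ by a polynomial, and let $Q(x,s)$ be the point of $V(s)$ nearest
to its value. On these levels $1/|dh_0|$ is controlled, so the nearest point projection
has controlled derivatives near $V(s)$. Thus $Q$ is definable and $C^2$-close to $\Psi$.

Choose a piecewise polynomial $C^{10}$ map $\tau:I_i\to I_i$ that is constant near each
endpoint, is the identity on $[v_i+2\eta,v_{i+1}-2\eta]$, and maps each of the two
remaining intervals into itself. Put
\[
 \wt\Psi(x,s)=\Theta_1\bigl(Q(x,\tau(s)),s\bigr).
\]
Here $\Theta_1$ either does not move the point, or moves it inside $S_i(2)$ or
$S_{i+1}(2)$. So $\wt\Psi$ is definable, by Lemma~\ref{lem:slab}. With $\Psi$ in place of
$Q$ the formula would return $\Psi$. Hence $\wt\Psi\circ\Psi^{-1}$ preserves levels and is
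$C^2$-close to the identity, and $\wt\Psi$ is a diffeomorphism onto $h_0^{-1}(I_i)$.
Define
\[
 Y=a_1\cdot(\partial_s\wt\Psi)\circ\wt\Psi^{-1}\ \text{ on each }h_0^{-1}(I_i),
 \qquad Y=X_1\ \text{ on each }S_i(1).
\]
Near the ends of $I_i$, the curves $\wt\Psi(x,\cdot)$ are $X_1$-orbits parametrized by
level, so $Y=X_1$ there. Hence $Y$ is $C^1$. It is $C^1$-close to
$X_1=a_1\cdot(\partial_s\Psi)\circ\Psi^{-1}$, so it is within $\delta$ of the original
gradient. Since $dh_0(Y)=a_1>0$ off $Z$, it is convergent.

The slabs $S_i(1)$ and $h_0^{-1}(I_i)$ cover $M$. In each of them, the relation of lying
on the same $Y$-orbit is definable. A point belongs to $W^s_Y(p)$ if and only if a chain
of at most $2m$ such relations joins it to the disc
\[
 \{u\in B_p(r/4):\ |h_0(u)-v_p|\le\eta,\ \ u_i=0\text{ whenever }\lambda_i'>0\}.
\]
This is an existential formula of controlled size, with $N$ free and $O(mN)$ quantified
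variables. A controlled number raised to the power $O(mN^2)$ is controlled, so quantifier
elimination takes controlled time. The same applies to $W^u_Y(p)$. This proves
Proposition~\ref{prop:model}.\qed

%=====================================================================
\section{Construction of the MS-complex}\label{sec:algorithm}

\subsection{Straightening semialgebraic sets}
We need a triangulation whose homeomorphism is small and preserves $\D$. Both
properties will come from item~(ii) below.

\begin{lem}\label{lem:straighten}
Fix $N$. Given a finite set $\cP$ of rational polynomials on $\R^N$ and a
full-dimensional rational convex polytope $Q$, one can compute in polynomial time a
rational triangulation of $Q$ and a sign vector for each open simplex, such that some
homeomorphism $\Phi$ of $Q$ has the following properties.
\begin{enumerate}
\item[(i)] The signs of $\cP$ at $\Phi(x)$ are those assigned to the open simplex
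containing $x$.
\item[(ii)] Every affine function in $\cP$ has the same sign at $x$ and at $\Phi(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Add the facet equations of $Q$ to
$\cP$. Choose a small integer direction on which the top-degree form of no nonconstant
member vanishes, and take it as the $y$-axis of rational linear coordinates
$(x,y)\in\R^{N-1}\times\R$. Close $\cP$ under $\partial/\partial y$. Every nonconstant
member now has positive degree and constant leading coefficient in $y$. The affine ones
vanish on graphs $y=\alpha(x)$.

Let $\cP'$ consist of all differences of the functions $\alpha$, together with
polynomials whose signs describe the projection of each nonempty sign set of $\cP$.
Apply the induction hypothesis to $\cP'$ and the projection of $Q$. This gives a
homeomorphism $\Phi'$ and a triangulation. Subdivide it barycentrically, so that every
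open simplex $\Sigma$ has a vertex with the same sign vector as $\Sigma$.

The \emph{roots over $x$} are the real roots in $y$ of the nonconstant members of $\cP$.
By Thom's lemma, the roots over $\Phi'(\Sigma)$ form functions
$\zeta_1<\dots<\zeta_l$ with constant sign vectors. These vectors determine the order of
the roots and the signs between them. Relaxing the strict signs of $\zeta_i$ defines a
closed set that is bounded over bounded sets and has at most one point in each fibre. So
$\zeta_i$ extends continuously to $\Phi'(\overline\Sigma)$, and over each face it is the
unique root satisfying the relaxed signs. Every root over a face arises in this way,
because it is a simple root of some member of $\cP$ and therefore persists nearby. Hence
consecutive roots over $\Sigma$ extend to equal or consecutive roots over each face.

At each vertex $v$, give the roots over $\Phi'(v)$ strictly increasing rational heights,
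with height $\alpha(v)$ for the root $\alpha(\Phi'(v))$. This is possible by~(ii) for
$\Phi'$, applied to the differences of the functions $\alpha$. Let $\bar\zeta_i$ be the
affine function on $\overline\Sigma$ that interpolates the heights of $\zeta_i$. Then
$\bar\zeta_1<\dots<\bar\zeta_l$ on $\Sigma$, since the roots remain distinct over the
vertex with the same sign vector. If $\zeta_i=\alpha$, then $\bar\zeta_i=\alpha$.

The graphs of the $\bar\zeta_i$ and the bands between consecutive graphs form a complex
of convex polytopes. On a closed band define
\[
 \Phi\bigl(x,(1-t)\bar\zeta_i(x)+t\bar\zeta_{i+1}(x)\bigr)
 =\bigl(\Phi'(x),(1-t)\zeta_i(\Phi'(x))+t\zeta_{i+1}(\Phi'(x))\bigr),\qquad0\le t\le1 .
\]
The two bands collapse over the same faces, and the formulas agree on common faces. So
$\Phi$ is a continuous bijection between two compact regions, both of which contain $Q$.
It preserves the sign of each $y-\alpha(x)$. This gives~(ii) and $\Phi(Q)=Q$. Restrict
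the complex to $Q$ and subdivide barycentrically. Each of the $N$ rounds takes polynomial
time.
\end{proof}

\subsection{The Algorithm}
For Theorem~\ref{thm:main} we first scale $h$ so that $\|h\|_{C^2}<1$. This does not
change the complex.

\begin{description}
\item[Step 1.] Run \textsc{Test}$(T)$ for $T=1,2,\dots$ until it accepts. Put $s=4^{-T}$.

\item[Step 2.] Compute $\delta\in(0,\frac12]$ such that, for $X=\nabla h$ and
$\delta_0=\delta_1=\delta$, condition~\eqref{eq:radius} holds and $\rho\le\eps/2$.

\item[Step 3.] If $h$ is given as a $\mu$-Morse function, put $\tilde h=h$. Otherwise
compute a polynomial $\tilde h$ with $\|\tilde h\|_{C^2}\le1$ and
$\|\nabla\tilde h-\nabla h\|_{C^1}\le\delta/2$, and find $\mu$ such that $\tilde h$ is
$\mu$-Morse. Apply Proposition~\ref{prop:model} to $\tilde h$ and $\delta/2$, obtaining
formulas for the invariant manifolds of a field $Y$.

\item[Step 4.] Apply Lemma~\ref{lem:straighten} to a cube containing $M$. Let $\cP$
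consist of the polynomials in the formulas of Step~3, the affine functions defining the
boxes of $\D$ in $\R^N$, and those of a cubical grid of mesh $\eps/(2N)$. Return the open
simplices whose sign vectors satisfy the formula of some $W^u_Y(p)\cap W^s_Y(q)$, with
the label $(p,q)$.
\end{description}

\subsection{Termination and running time}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:test}, Step~1 halts if and only
if $h$ is admissible, and then $\sigma(\nabla h)\ge s$. Step~2 halts because we can
compute a modulus of continuity. Propositions~\ref{prop:stable}
and~\ref{prop:criterion} show that $\tilde h$ is a Morse function, so Step~3 halts. It
gives $\|Y-\nabla h\|_{C^1}\le\delta$.

By Proposition~\ref{prop:stable}, an $\eps/2$-homeomorphism $H$ with $H(\D)=\D$ maps the
invariant manifolds of $\nabla h$ onto those of $Y$. By Lemma~\ref{lem:straighten}(ii),
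the map $\Phi$ of Step~4 preserves $\D$ and every grid cube, so it moves points by at
most $\eps/2$. The returned simplices form a complex $K$ with $|K|=\Phi^{-1}(M)$, and
$H^{-1}\circ\Phi$ shows that $K$ is an $\eps$-model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We may take $\eps$ to be a power of $2$. By Lemma~\ref{lem:test}(b), Step~1 stops with
$2^T\le\kappa^{\mu^c}$, so it takes time $\kappa^{\mu^c}$. We have
$\omega(t)\le C\mu t$, so $\delta=\eps s^4/(C\mu)$ is a valid choice in Step~2. Step~3
takes time $\delta^{-\mu^c}$, which has the form $(\kappa/\eps)^{\mu^c}$. Step~4 is
polynomial in this bound.
\end{proof}

\begin{rem}\label{rem:metric}
Theorem~\ref{thm:main} also holds for any $C^1$ metric given by range functions for its
coefficients and their derivatives. Steps~1 and~2 use only that $\nabla h$ is a $C^1$
gradient field known to any precision. In Step~3 one approximates the metric by a
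polynomial one together with $h$.
\end{rem}

\subsection{Euclidean domains}
\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Let $M$ be the sphere $\max(0,|x|^2-R^2)^{11}+(y+1)^2=1$ in $\R^n\times\R$, with the
induced metric. It contains the flat ball of radius $R$ in $\R^n\times\{0\}$, and we take
$R$ large.

(a) We may centre $B$ at the origin. Take a rotation-invariant function on $M$ that
equals $k+|x|^2$ near $B$, with $k>h$ there, and increases with nonzero derivative along
the meridians to a non-degenerate maximum at the opposite pole. Interpolate from $h$ to
this function with an increasing radial cutoff in a thin collar outside $B$. The radial
derivative stays positive. So all orbits leaving $B$ tend to the new maximum, whose
stable manifold is open and imposes no new transversality condition. Apply
Theorem~\ref{thm:main}.

(b) Extend $h$ by a cutoff to $\bar h\in C^2(M)$. Let $\chi$ be a semialgebraic $C^2$
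function that vanishes exactly on $\D$. Run the algorithm in parallel on the functions
$\bar h+\chi q$, for all rational polynomials $q$. The arcs can be read off from any
output. Admissibility is an open condition, and the functions $\chi q$ approximate in
$C^2$ every $C^2$ function supported off $\D$. So it suffices to make $\bar h$ admissible
by a perturbation supported off $\D$.

First make the critical points outside $\D$ non-degenerate. Call an orbit \emph{good}, in
a given time direction, if it tends to an extremum and meets $\partial\D$ only
transversally and away from corners. On a short transversal, almost every point has a
good orbit. Indeed, only finitely many orbits tend to saddles or meet corners, and the
orbits tangent to an edge correspond to critical values of $C^1$ maps between curves.

A good separatrix stays good under small perturbations. By hypothesis, a separatrix that
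is not good reaches a point $y\notin\D$ after at most one crossing of $\partial\D$, which
is transversal and not at a corner. Add $t\varphi$ to the function, with $\varphi$
supported near $y$. Beyond $y$, the separatrix moves sideways at the rate
$\int\langle\psi,\nabla\varphi\rangle$ at $t=0$. Here the integral is along the orbit, and
$\psi$ is a nonzero solution of the adjoint variational equation normal to the orbit. The
rate is nonzero if $\varphi$ is a cutoff times a defining function of the orbit. So
arbitrarily small values of $t$ make this separatrix good. After finitely many steps all
separatrices are good, and the function is admissible.
\end{proof}

%=====================================================================
\section{Examples with exponentially many cells}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Embed the torus in $\R^{2n}$ as a product of unit
circles, and take $\D=\emptyset$. Then $\cL_x$ is the identity on normal components, so we
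may compute in angular coordinates. It suffices to treat $n=3$. Adding a small multiple
of the cosine of each further coordinate gives a product flow and preserves all the
bounds.

\paragraph{A twist}
Let $\phi^t$ be the gradient flow of the Morse-Smale function
$G_0(u)=\cos u_1+\cos u_2$ on the $2$-torus, and let $p$ be a saddle. There is a smooth
function $G(u,t)$, equal to $G_0$ for $t\notin[0,1]$, for which the transition map $J$ of
$\dot u=\nabla_uG$ from time $0$ to time $1$ has two properties:
\begin{enumerate}
\item $J(W^u(p))$ crosses $W^s(p)$ transversally in at least two points;
\item $J(W^u(q))$ is transversal to $W^s(q')$ for all critical points $q,q'$.
\end{enumerate}
For the first, prescribe the gradient and the Hessian of $G$ along two disjoint paths.
This moves two points, with tangent lines at them, to any desired positions. For the
second, append short flows of finitely many gradients that span every tangent plane, and
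choose their durations by Sard's theorem.

Replacing $G(u,t)$ by $aG(u,at)$ changes only the clock. We do so with a small constant
$a$ and keep the notation. The time interval in which $G$ may differ from $G_0$ is called
the \emph{twist}.

Sampling the linearized equation at unit time steps, along any solution and with any
phase, gives a bidiagonal operator. All these operators, and those of $\phi^t$, have
$\sigma\ge2s_0$ for some $s_0>0$. Otherwise the limit argument in
Proposition~\ref{prop:criterion} would give a bounded nonzero adjoint solution. This would
contradict property~2 or the Morse-Smale property of $G_0$.

\paragraph{Many twists}
Let $G_m(u,t)$ have $m$ copies of the twist, starting at times $0,T,\dots,(m-1)T$, where
$T$ is a large constant. A time window of length less than $T/2$ meets at most one twist.
By Lemma~\ref{lem:band}(a), the operators of $G_m$ therefore have $\sigma\ge s_0$ for all
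$m$.

Fix a small $C^1$-neighbourhood $\mathcal U$ of a local unstable arc of $p$. For a
suitable $T_1$, the image under $J\circ\phi^{T_1}$ of every arc in $\mathcal U$ crosses
$W^s(p)$ twice, uniformly transversally. By the inclination lemma, for all large $T_2$ its
further image under $\phi^{T_2}$ contains two disjoint arcs of $\mathcal U$. So, for large
$T$, the image of $W^u(p)$ after $m$ twists crosses $W^s(p)$ transversally in at least
$2^m$ points.

\paragraph{The function}
Put $\lambda=1/(mT)$. The equation $\dot z=\lambda\sin z$ has the time coordinate
$t(z)=\lambda^{-1}\log\tan(z/2)$ on $(0,\pi)$. Let $\Gamma(u,z)=G_m(u,t(z))$ there, and
$\Gamma=G_0$ for all other $z$. The twists lie in the fixed interval
$[\pi/2,2\arctan e]$, and the derivatives of $\Gamma$ of order $j\le3$ are at most $Cm^j$.
With $\ell=m^6$, define
\[
 h(y,z)=\ell^{-2}\Gamma(\ell y,z)-\lambda\cos z,\qquad
 X(y,z)=\bigl(\ell^{-1}\nabla_u\Gamma(\ell y,z),\ \lambda\sin z\bigr).
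\]
For small $a$ and large $m$ we have $\|h\|_{C^2}\le\frac12$ and $\|h\|_{C^3}\le C\ell$.
Over the interval of the twists, $|\partial_zh|\ge\lambda/C$. Elsewhere $h$ is a sum of
three cosines in separate variables, and at every point each of them has first or second
derivative at least $1/(C\ell)$ in absolute value. So $h$ is $C\ell$-Morse.

Along the orbits of $X$ with $0<z<\pi$, the variable $u=\ell y$ solves
$\dot u=\nabla_uG_m$. Along the other orbits it follows $\phi^t$. So $X$ is convergent.
Each of the $2^m$ crossings lifts to an orbit from a zero over $(p,0)$ to a zero over
$(p,\pi)$. A transversal crossing of two embedded curves is isolated, so each of these
orbits is a cell of $X$.

The operators $\cL_x$ of $X$ are block triangular, with off-diagonal block of norm at most
$Cm/\ell$. The $y$-block has $\sigma\ge s_0$. The $z$-block has $\sigma\ge\lambda/C$. This
is clear for $z=0$ and $z=\pi$. On any other orbit, solve the recursion outward from the
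index at which $|\sin z|$ is largest. The homogeneous solution is $1/\cosh(\lambda t)$, so
this right inverse has entries at most $Ce^{-\lambda|k-j|}$ and norm at most $C/\lambda$.
Hence $\sigma(X)\ge s:=1/(Cm)$.

Finally, $\nabla h-X=(0,\ell^{-2}\partial_z\Gamma)$. In Proposition~\ref{prop:stable} we
thus have $\delta_0\le Cm/\ell^2$, $\delta_1\le Cm^2/\ell$ and $\omega(t)\le C\ell t$. The
left side of~\eqref{eq:radius} is at most $Cm^4/\ell=Cm^{-2}$, which is less than $s$ for
large $m$. So $\kappa(h)\le Cm$, and $\nabla h$ has as many cells as $X$.\qed

%=====================================================================
\section{Conclusion}
The MS-complex of a $C^2$ Morse-Smale function can be computed up to an arbitrarily small
homeomorphism in every dimension, and the same computation proves that the function is
Morse-Smale. For $C^3$ functions the cost is singly exponential in the local condition
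number, as it must be for $n\ge3$. The algorithm uses quantifier elimination and has not
been implemented.

Three questions are not settled here. Can the exponent of $1/\eps$ be made independent of
$\mu$? For $n=2$, where our lower bound does not apply, is there an algorithm polynomial
in $\mu$ as well? And for polynomial input given exactly, can saddle connections be
detected, as asked in~\cite{CVY}? Our test certifies only their absence.

%=====================================================================
%=====================================================================
\appendix
\section{Mathematical results used in the text}

\paragraph{Dichotomy \cite{Coppel,PM}.}
Let $f$ be the time-one map of the gradient of a $C^2$ Morse function on $M$. The stable
and unstable manifolds are $C^1$ submanifolds. For $v\in E^s_x$, the vectors $Df^k(x)v$
tend to zero as $k\to\infty$. If a covector $\beta$ annihilates $E^s_x$, the covectors
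$\beta\circ(Df^k(x))^{-1}$ tend to zero exponentially as $k\to\infty$. The same holds for
$E^u_x$ as $k\to-\infty$.

\paragraph{Inclination lemma \cite[Chapter 2]{PM}.}
Let an arc on a surface cross the stable manifold of a hyperbolic saddle transversally.
For large times, its image under the flow contains an arc through the image of the
crossing point that is arbitrarily $C^1$-close to a given local unstable arc. The time
needed is uniform over a small $C^1$-neighbourhood of the first arc.

\paragraph{Quantifier elimination \cite[Chapters 13 and 14]{BPR}.}
Let $F(x,y)$, with $x\in\R^l$ and $y\in\R^k$, be a Boolean combination of sign conditions
on $s\ge2$ integer polynomials of degree at most $d$. A quantifier-free formula equivalent
to $\exists y\,F(x,y)$ can be computed in time $(sd)^{O(kl)}$ times a polynomial in the
bit size of $F$. For a fixed number of variables, the sign vectors realized by a family of
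polynomials, with real algebraic sample points, can be listed in polynomial time.

\paragraph{Thom's lemma \cite[Section 2.5]{BCR}, \cite[Chapter 2]{BPR}.}
Let a finite family of real polynomials in one variable be closed under differentiation.
Each sign vector defines the empty set, a point or an open interval. Relaxing its strict
inequalities defines the empty set, a point or a closed interval. The order of two roots
is determined by their sign vectors.

\paragraph{Bernstein polynomials.}
Let $g$ be a $C^3$ function on a fixed cube, and let $B_dg$ be its Bernstein polynomial of
degree $d$ in each variable. Then $\|B_dg\|_{C^3}\le C\|g\|_{C^3}$ and
$\|B_dg-g\|_{C^2}\le Cd^{-1/2}\|g\|_{C^3}$. Changing the sampled values by at most $e$
changes the derivatives of order $j$ by at most $(Cd)^je$.

\end{document}
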